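\documentclass[a4paper,12pt]{amsart}

\usepackage{a4wide}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}

\theoremstyle{remark}
\newtheorem{conjecture}{Conjecture}
\newtheorem{definition}{Definition}

\newcommand{\diam}{\operatorname{diam}}
\newcommand{\ul}{\underline}
\newcommand{\case}[1]{\par\smallskip\noindent\underline{Case #1.}}

\title[The maximum diameter of $K_4$-free graphs]{The maximum diameter of $K_4$-free graphs\\ for every minimum degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Czabarka, Singgih and Sz\'ekely proved that a connected $3$-colorable graph of order $n$ and minimum degree at least $\delta$ has diameter at most $\frac{57n}{23\delta}+O(1)$, and Czabarka, Smith and Sz\'ekely lowered $\frac{57}{23}$ to $\frac73$. For fixed $\delta$, the best coefficient of $n$ was known only when $\delta\le 8$, and for $K_4$-free graphs only when $\delta\le 6$. We determine it for every $\delta$ in both classes. It is $\frac{7\delta-15}{3\delta^2-6\delta-1}$ for odd $\delta\ge3$. For even $\delta\ge16$ it is $\frac{7\delta+12}{3\delta^2+6\delta}$ if $4\mid\delta$, and $\frac{7\delta+54}{3\delta^2+24\delta+4}$ otherwise. The even degrees up to $14$ are sporadic. Our upper and lower bounds on the maximum diameter differ by $11$ for all $\delta\ge 2$ and $n\ge 6\delta$.
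\end{abstract}
\maketitle

\section{Introduction}

Large minimum degree forces small diameter, as the next classical result \cite{Amar,EPPT,Gold,Moon} shows.

\begin{theorem}\label{th:classical}
Fix $\delta\ge2$. Connected graphs $G$ of order $n$ and minimum degree at least $\delta$ satisfy $\diam(G)\le\frac{3n}{\delta+1}+O(1)$.
\end{theorem}

Erd\H{o}s, Pach, Pollack and Tuza \cite{EPPT} asked how much is gained by forbidding a complete subgraph. They proved the bound $\frac{2n}{\delta}+O(1)$ for triangle-free graphs, and made a conjecture for each larger complete graph. For $K_4$ it reads as follows.

\begin{conjecture}[\cite{EPPT}]\label{con:EPPT}
Fix a positive multiple $\delta$ of $8$. Connected $K_4$-free graphs $G$ of order $n$ and minimum degree $\delta$ satisfy $\diam(G)\le\frac{16n}{7\delta}+O(1)$.
\end{conjecture}

Czabarka, Singgih and Sz\'ekely \cite{CSSa} refuted this for $\delta>16$, with $3$-colorable graphs of diameter $\frac{7n}{3\delta+1}+O(1)$. They proposed the bound $\left(3-\frac2k\right)\frac n\delta+O(1)$ for $K_{k+1}$-free graphs, or at least for $k$-colorable graphs. This was already known for $4$-colorable graphs \cite{CDS}, but Chen and Chen \cite{CC} recently showed that it fails for $k\ge7$. For $3$-colorable graphs, the main theorem of \cite{CSSb} gives the bound $\frac{57n}{23\delta}+O(1)$. Czabarka, Smith and Sz\'ekely improved it.

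\begin{theorem}[\cite{CSmS}]\label{th:7o3}
Connected $3$-colorable graphs $G$ of order $n$ and minimum degree at least $\delta\ge1$ satisfy $\diam(G)\le\frac{7n}{3\delta}-1$.
\end{theorem}

The constant $\frac73$ is optimal in the limit $\delta\to\infty$. The problem of \cite{EPPT} concerns a \emph{fixed} $\delta$, and here the results above leave the coefficient of $n$ anywhere between $\frac7{3\delta+1}$ and $\frac7{3\delta}$, even for $3$-colorable graphs. Following Cambie and Jooken \cite{CJ}, let $f(\delta)$ be the least number such that $\diam(G)\le f(\delta)n+O(1)$ for the connected $K_4$-free graphs of minimum degree at least $\delta$. Define $f'(\delta)$ in the same way for $3$-colorable graphs.

\begin{theorem}[\cite{CJ}]\label{th:CJ}
$f(4)=\frac47$, $f(5)=\frac5{11}$ and $f(6)=\frac{14}{37}$.
\end{theorem}

With a computer search, Cambie and Jooken also found $f'(7)=\frac{17}{52}$, $f'(8)=\frac27$ and $f'(16)\ge\frac{31}{216}$. They conjectured that $f=f'$, and they took the long periods of the optimal graphs as a sign that an exact general solution is probably very difficult.

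We give such a solution. Define
\[
\mu_\delta=\begin{cases}
\dfrac{3\delta^2-6\delta-1}{7\delta-15}&\text{if $\delta\ge3$ is odd,}\\[3mm]
\dfrac{3\delta^2+6\delta}{7\delta+12}&\text{if $\delta\ge16$ and $\delta\equiv0\pmod4$,}\\[3mm]
\dfrac{3\delta^2+24\delta+4}{7\delta+54}&\text{if $\delta\ge18$ and $\delta\equiv2\pmod4$,}
\end{cases}
\]
and for the remaining degrees set
\[
\mu_2=1,\quad \mu_4=\frac74,\quad \mu_6=\frac{37}{14},\quad \mu_8=\frac72,\quad
\mu_{10}=\frac{188}{43},\quad \mu_{12}=\frac{236}{45},\quad \mu_{14}=\frac{238}{39}.
\]

\begin{theorem}\label{th:main}
Let $\delta\ge2$.
\begin{enumerate}[label={\upshape(\roman*)}]
\item Every connected $K_4$-free graph $G$ of order $n$ and minimum degree at least $\delta$ satisfies
\[ \diam(G)\le\frac n{\mu_\delta}-1. \]
\item For every $n\ge6\delta$, some connected $3$-colorable graph $G$ of order $n$ and minimum degree at least $\delta$ satisfies $\diam(G)\ge\frac n{\mu_\delta}-12$.
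\end{enumerate}
In particular, $f(\delta)=f'(\delta)=1/\mu_\delta$.
\end{theorem}

Since $7\mu_\delta>3\delta$, this improves Theorem~\ref{th:7o3} for every $\delta\ge 2$ and every $n$. As $\delta\to\infty$, the difference $7\mu_\delta-3\delta$ tends to $\frac37$ along the odd degrees and to $\frac67$ along the even degrees. Theorem~\ref{th:main} also shows that $f(16)=\frac{31}{216}$, and that Conjecture~\ref{con:EPPT} holds precisely for $\delta=8$. We do not determine the exact additive term, and we do not treat larger forbidden cliques.

Section~\ref{sec:seq} turns the problem into that of minimizing the mean of a periodic integer sequence, and Section~\ref{sec:con} lists optimal sequences. Section~\ref{sec:dual} cuts an arbitrary sequence into segments and introduces a potential, which transfers weight between neighboring segments. We find a suitable potential for odd $\delta$ in Section~\ref{sec:odd}, and for even $\delta$ in Sections~\ref{sec:pot} and~\ref{sec:even}. Theorems~\ref{th:classical} and~\ref{th:CJ} are used for $\delta\le6$ only. Everything else is proved here, without a computer.

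Several ideas come from earlier work. Saturated layered graphs (clump graphs) and linear programming duality were applied to this problem in \cite{CSSb}, and a partition of the layers into segments in \cite{CSmS}. The search for an optimal period is the viewpoint of \cite{CJ}. Potentials are the usual certificates in minimum cycle mean problems, see \cite{Karp} for that problem.

\section{Layers and Admissible Sequences}\label{sec:seq}

Throughout the paper $d=\delta/2$ and $x^+=\max(x,0)$.

\begin{definition}
For a periodic sequence $(\ell_i)_{i\in\mathbb Z}$ of positive integers, set
\[ g_i=\delta-\ell_{i-1}-\ell_{i+1}\qquad\text{and}\qquad t_i=\ell_i-2g_i. \]
The sequence is \emph{admissible} if
\begin{equation}\label{eq:adm}
t_i\ge g_{i-1}^++g_{i+1}^+\qquad\text{whenever } g_i>0.
\end{equation}
Its \emph{mean} is the average of its terms over a period.
\end{definition}

When the $\ell_i$ are the sizes of distance layers, every vertex of the $i$-th layer needs at least $g_i$ neighbors inside that layer.

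\begin{lemma}\label{lm:toseq}
If $G$ is a connected $K_4$-free graph of order $n$, diameter $D$ and minimum degree at least $\delta$, then there is an admissible sequence of mean $n/(D+1)$.
\end{lemma}

\begin{proof}
Take the $D+1$ distance layers of $G$ from a vertex of eccentricity $D$. List the layers of infinitely many disjoint copies of $G$ one after the other. We get nonempty sets $V_i$ $(i\in\mathbb Z)$ such that every edge lies within one set or joins consecutive sets. Let $\ell_i=|V_i|$. Consider an $i$ with $g_i>0$. Then $V_i$ contains an edge $uv$. If possible, choose this edge so that $u$ and $v$ have a common neighbor in $V_{i-1}\cup V_{i+1}$.

Let $w$ be a common neighbor of $u,v$ in $V_i\cup V_{i+1}$ if one exists, and any vertex of $V_{i+1}$ otherwise. No vertex is adjacent to all of $u,v,w$. Adding their degrees gives $3\delta\le2(\ell_{i-1}+\ell_i+\ell_{i+1})+\ell_{i+2}$, that is, $t_i\ge g_{i+1}$. By symmetry, $t_i\ge g_{i-1}$.

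Next we show that $t_i\ge g_{i-1}+g_{i+1}$, which is the inequality
\begin{equation}\label{eq:five}
4\delta\le\ell_{i-2}+2\ell_{i-1}+3\ell_i+2\ell_{i+1}+\ell_{i+2}.
\end{equation}
Pick $x\in V_{i-1}$ and $y\in V_{i+1}$, each a common neighbor of $u,v$ when possible. A vertex of $V_{i\pm1}$ is adjacent to at most two of $x,u,v,y$. So adding the four degrees proves \eqref{eq:five}, unless some $z\in V_i$ is adjacent to all four. In that case neither $x$ nor $y$ is a common neighbor of $u,v$. By the choice of $uv$, every vertex of $V_{i\pm1}$ then has at most one neighbor in the triangle $uvz$, and \eqref{eq:five} follows by estimating $2\deg u+\deg v+\deg z$.

Consequently \eqref{eq:adm} can fail at $i$ only if $t_i<0$. If $V_i$ is triangle-free, the degrees of $u$ and $v$ give $t_i\ge0$. Otherwise the degrees in a triangle give $t_i\ge\delta-\ell_i$. Thus a failing index has $\ell_i>\delta$ and $g_{i\pm1}<0$.

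For all failing $i$ at once, move the amount $\ell_i-\delta$ from $\ell_i$ to $\ell_{i+1}$. This keeps the mean. At a failing index it raises $t_i$ by at least $\ell_i-\delta$ and keeps $g_{i\pm1}<0$, so \eqref{eq:adm} now holds there. No other term decreases and no $g_j^+$ increases, so \eqref{eq:adm} still holds elsewhere.
\end{proof}

\begin{lemma}\label{lm:tograph}
Let $T$ be a string of $r\ge0$ consecutive terms of an admissible sequence, and let $s$ be their sum. Then the sequence with period $(\delta,T,\delta)$ is admissible. For each $n\ge s+4\delta$ there is a connected $3$-colorable graph of order $n$, minimum degree at least $\delta$ and diameter at least $r+3$.
\end{lemma}

\begin{proof}
A term next to a $\delta$ has $g_i\le0$, and the other terms keep their $g_i$. This proves the first claim.

For the second, take layers of sizes $(n-s-3\delta,\delta,T,\delta,\delta)$, and compute the $g_i$ with empty layers beyond the two ends. Again \eqref{eq:adm} holds. Give color $Z$ to $g_i^+$ vertices of the $i$-th layer, and color its other vertices $X$ or $Y$ according to the parity of $i$. Join all differently colored vertices that lie in the same layer or in consecutive layers. Every layer has a vertex not colored $Z$, so the graph is connected. Such a vertex has degree $\ell_{i-1}+\ell_{i+1}+g_i^+\ge\delta$. A vertex colored $Z$ has degree $\delta+t_i-g_{i-1}^+-g_{i+1}^+\ge\delta$.
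\end{proof}

The minimum degree of this graph is exactly $\delta$ as soon as some $g_i\ge0$. The rest of the paper proves the following statement.

\begin{theorem}\label{th:seq}
For $\delta\ge2$, the least mean of an admissible sequence is $\mu_\delta$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{th:main} from Theorem~\ref{th:seq}]
Part (i) follows from Lemma~\ref{lm:toseq}. For (ii), take an admissible sequence of mean $\mu_\delta$. By Theorem~\ref{th:seq} and the first claim of Lemma~\ref{lm:tograph}, any $r$ consecutive terms have sum at least $\mu_\delta r-2\delta$. Applying this to a string that completes them to whole periods, we see that their sum is also at most $\mu_\delta r+2\delta$. Now use Lemma~\ref{lm:tograph} with $r=\lfloor(n-6\delta)/\mu_\delta\rfloor$. As $6\delta/\mu_\delta\le14$, we have $r+3\ge n/\mu_\delta-12$.
\end{proof}

\section{Constructions}\label{sec:con}

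We list one period of an admissible sequence of mean $\mu_\delta$ for every $\delta$. The terms with $g_i>0$ are underlined. They satisfy \eqref{eq:adm} with equality, and all other terms have $g_i=0$. We write $T^*$ for the reverse of a string $T$.

Let $p=1$ for odd $\delta$ and $p=2$ for even $\delta$. For $p<k<d$, define the block
\[
B_k=\Bigl(p,\ \ul{\delta-k},\ \ul{d+k-\tfrac{3p}2},\ p,\ d-k+\tfrac{3p}2,\ \ul{\delta-p},\ k-p\Bigr).
\]
It will be preceded by $k$ and followed by $p$. Its underlined terms then have $g_i=d-k+\frac p2$, $k-p$ and $d-\frac p2$. The seven terms of $B_k$ add up to $3\delta$, which is the rate in Theorem~\ref{th:7o3}. The block $B_k$ can be followed by $B_{k-p}$, and we lose against this rate only when $k$ has to be reset.

For odd $\delta\ge3$ the period is
\[
\bigl(1,\ul{\delta-1},\tfrac{\delta-1}2\bigr),\ B_{(\delta-1)/2},\ B_{(\delta-3)/2},\ \ldots,\ B_2,
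\]
with no blocks if $\delta=3$. It has $\frac{7\delta-15}2$ terms, with sum $\frac{3\delta^2-6\delta-1}2$.

For even $\delta\ge10$ we use the strings
\[
P=(2,\ul{\delta-2},d-1,\ul2,d,\ul{\delta-2},1,2,\ul{\delta-1},d-1),\qquad
Q=(1,\ul{d+1},\ul{\delta-3},2),
\]
which have sums $9d$ and $3d+1$. For $\delta\ge16$ the period is
\begin{align*}
&P,\ Q,\ (3,\ul{\delta-2},d-2),\ B_{d-2},B_{d-4},\ldots,B_4&&\text{if }\delta\equiv0\pmod4,\\
&P,\ Q,\ (3,\ul{\delta-2},d-2),\ B_{d-2},B_{d-4},\ldots,B_5,\ Q^*,\ P^*&&\text{if }\delta\equiv2\pmod4.
\end{align*}
The first has $\frac{7\delta+12}4$ terms, with sum $\frac{3\delta^2+6\delta}4$. The second has $\frac{7\delta+54}4$ terms, with sum $\frac{3\delta^2+24\delta+4}4$.

For $\delta=10,12,14$ the period is $(P,T,\ul c,T^*,P^*)$, with the following data.
\[
\begin{array}{c|l|c|c|c}
\delta&T&c&\text{terms}&\text{sum}\\ \hline
10&1,\ul6,6,\ul4,2,\ul6,5,\ul4,3,\ul6,4&4&43&188\\
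12&1,\ul7,\ul9,2,3,\ul{10},4,2,\ul8,6,\ul4,4&8&45&236\\
14&1,\ul8,9,\ul6,2,\ul8,\ul{10},2,4&12&39&238
\end{array}
\]
Finally, for $\delta=2,4,6,8$ take, respectively,
\[
(1),\qquad(1,\ul2,2,\ul2),\qquad(1,\ul4,3,\ul2,2,\ul4,2,\ul2,3,\ul4,1,2,\ul5,2),\qquad(3,\ul4).
\]
For $\delta\le8$ and $\delta=16$, these means were already attained in \cite{CJ,EPPT}.

It remains to show that no admissible sequence has mean less than $\mu_\delta$. For $\delta\le6$, long strings from such a sequence would contradict Theorem~\ref{th:classical} or Theorem~\ref{th:CJ}, by Lemma~\ref{lm:tograph}.

\section{Segments and Duality}\label{sec:dual}

From now on $\delta\ge7$, and an admissible sequence is fixed. Set
\[
\nu=7d-8\mu_\delta,\qquad\tau=4(7\mu_\delta-3\delta),\qquad\text{so that}\qquad d=2\tau+7\nu.
\]
The values in Sections~\ref{sec:odd} and~\ref{sec:pot} show that $\nu\ge0$.

Call a term $\ell_i$ \emph{dense} if $g_i>0$, except that for even $\delta$ a term equal to $2$ is never dense. The other terms are \emph{sparse}. A term equal to $1$ is always sparse. If a sparse term has $g_i>0$, then $g_i=1$ and both of its neighbors are sparse, by \eqref{eq:adm}. Whenever we number the terms of a string, we number $g$ and $t$ in the same way.

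A \emph{run} is a maximal string of consecutive dense terms. The \emph{loss} of a string $(q_1,\ldots,q_r)$ of dense terms, preceded by $p$ and followed by $p'$, is
\[
\rho=4(p+p')+8(q_1+\cdots+q_r)-3(q_1+q_r)-(7r+1)d.
\]

\begin{lemma}\label{lm:run}
With this notation, every run has $\rho\ge0$, and the following hold.
\begin{enumerate}[label={\upshape(\alph*)}]
\item If $r=1$, then $\rho=2t_1$, and $t_1\equiv q_1\pmod2$.
\item If $r=2$ and $v=3d-q_1-q_2$, then $\rho=4(p+p')-5v$ and $v\le\min(p,p')+\frac12\max(p,p')$.
\item If $r$ is even, then $\rho\ge\frac12\max(p,p')$ and $q_2\ge d+1-\frac p2$.
\item If $r\ge3$, then $\rho\ge1$, and $\rho\ge2$ when $\delta$ is even. If $r\ge5$ and $p=p'=1$, then $\rho\ge3$.
\end{enumerate}
\end{lemma}

\begin{proof}
The identities in (a) and (b) follow by substitution. So does the rule
\begin{equation}\label{eq:split}
\rho(q_1,\ldots,q_r)=\rho(q_1,\ldots,q_{j-1})+\rho(q_{j+1},\ldots,q_r)-3g_j\qquad(1<j<r).
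\end{equation}
Let $r\ge2$ and $v=3d-q_1-q_2$, and put $q_3=p'$ if $r=2$. The conditions $t_1\ge g_2$ and $t_2\ge g_1+g_3^+$ read
\[ 2v\le2p+q_3\qquad\text{and}\qquad2v\le p+2q_3-g_3^+. \]
This proves (b). Together with $q_1+q_3\le\delta-1$, it also gives the bound on $q_2$. For $\rho_0=\rho(q_1,q_2)=4(p+q_3)-5v$ we get $\rho_0\ge\frac32q_3-p$ and $\rho_0\ge\frac32p-q_3+\frac52g_3^+$. Combining these with weights $\frac35,\frac25$, in both orders, yields
\[ \rho_0-g_3^+\ge\tfrac12\max(p,q_3). \]

If $r\ge4$ is even, split the run at $j=3,5,\ldots,r-1$. By \eqref{eq:adm},
\[
\rho=\rho_0+2(t_4+t_6+\cdots+t_r)-3(g_3+g_5+\cdots+g_{r-1})\ge\rho_0-g_3+\tfrac{r-4}2.
\]
By symmetry, this completes (c). Since $q_3\ge2g_3+2\ge4$, it also gives $\rho\ge r/2$, which proves (d) for even $r$.

If $r\ge3$ is odd, split the run at all even $j$. Then \eqref{eq:adm} gives $\rho\ge g_2+g_4+\cdots+g_{r-1}\ge\frac{r-1}2$. For even $\delta$ the loss is an integer, and $\rho=1$ would force $r=3$ and $t_1=t_3=g_2=1$. Then $q_1$ and $q_3$ are odd, and $g_2=\delta-q_1-q_3$ is even, a contradiction. Finally, if $r=5$ and $p=p'=1$, splitting at $j=3$ gives $\rho\ge3q_3-2-3g_3\ge7$.
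\end{proof}

Cut the sequence between every two consecutive sparse terms, and call the pieces \emph{segments}. Let $S=(x_1,\ldots,x_N)$ be a segment, preceded by $x_0$ and followed by $x_{N+1}$. Its \emph{ends} are the pairs
\[ (a,b)=(x_1,x_0)\qquad\text{and}\qquad(a',b')=(x_N,x_{N+1}). \]
Either $N=1$, or $N\ge3$ and single sparse terms alternate with runs in $S$. The \emph{loss} of $S$ is
\begin{equation}\label{eq:loss}
\lambda=\sum_{\text{runs}}\rho+3\sum_{x_i\text{ sparse}}(-g_i)
=8\sum_{i=1}^Nx_i-4(a+a')+3(b+b')-(7N-1)d.
\end{equation}
If $N\ge3$, then every summand of the middle expression is nonnegative.

\begin{definition}
A \emph{potential} is a real function $h$ on pairs of positive integers such that
\begin{equation}\label{eq:pot}
h(a,b)+h(b,a)=a+b-2\tau.
\end{equation}
The \emph{value} of a segment is $W=\lambda+h(a,b)+h(a',b')+(N-7)\nu$.
\end{definition}

\begin{lemma}\label{lm:dual}
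If every segment has $W\ge0$ for some potential, then the mean of the sequence is at least $\mu_\delta$.
\end{lemma}

\begin{proof}
Let a period have $M$ terms with sum $n$. If there are cuts, add up $W$ over the segments of a period. By \eqref{eq:loss} and \eqref{eq:pot}, the two ends at each cut contribute $-2\tau$ in total. This cancels the constant $d-7\nu$ of one segment. So the sum is $8n-(7d-\nu)M=8(n-\mu_\delta M)$.

If there are sparse terms but no cuts, the middle expression of \eqref{eq:loss}, taken over a period, is nonnegative and equals $8n-7dM$. If all terms are dense, adding up \eqref{eq:adm} gives $9n\ge8dM$. In both cases the mean is at least $7d/8\ge\mu_\delta$.
\end{proof}

\begin{lemma}\label{lm:short}
Segments with at most six terms have the following properties.
\begin{enumerate}[label={\upshape(\alph*)}]
\item If $N=1$, then $\lambda=3(b+b'-\delta)$.
\item If $N=3$, let $u=\delta-x_2$ and $w=a+a'-d$. Then $u\le\min(b,b',2w)$ and $\lambda=2(2w-u)+3(b+b'-2u)$.
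\item If $N=4$, let $v=3d-x_2-x_3$. Then $b>a'$, $b'>a$, $b+b'\ge d+v$ and $\lambda=4(a+a')-5v+3(b+b'-d-v)$.
\item If $N=5$, then $\lambda\ge3(\delta-b-b')^+$.
\item If $N=6$, then, after a reversal if necessary, the first run has two or four terms. In this case $b>x_4$, the first run has loss $\rho\ge\frac a2$, and $\lambda\ge\rho+3\bigl(d+1-b'-\frac a2\bigr)^+$.
\end{enumerate}
\end{lemma}

\begin{proof}
The formulae for $\lambda$ are instances of \eqref{eq:loss}. For $N\ge3$ we have $x_2\ge\delta-b$ and $x_{N-1}\ge\delta-b'$. If $x_3$ is dense, then $x_2+x_4<\delta$, so $b>x_4$. In (b) we have $2w-u=t_2\ge0$. In (d) we have $-g_3\ge\delta-b-b'$. In (e), one of $x_3,x_4$ is dense, say $x_3$. Then Lemma~\ref{lm:run}(c) gives $\rho\ge\frac a2$ and $-g_4\ge x_3-b'\ge d+1-b'-\frac a2$. A term with $g_i<0$ is sparse, so (d) and (e) follow.
\end{proof}

\section{Odd Degrees}\label{sec:odd}

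Let $\delta\ge7$ be odd. In this section set $\beta=2\tau-3=\frac{3\delta-11}{7\delta-15}$ and $\alpha=1-\beta$. Then $\frac5{17}\le\beta<\frac37$, $7\nu=d-3-\beta>0$, and
\[
\beta d=3\nu+\frac{1+3\beta}2,\qquad\alpha d=4\nu+\frac{5-\beta}2.
\]
We use the linear potential $h(a,b)=\alpha a+\beta b-\tau$, for which
\[ W=\lambda+\alpha(a+a')+\beta(b+b')-3-\beta+(N-7)\nu. \]
We check that $W\ge0$, with the notation of Lemma~\ref{lm:short}.

\case1 $N=1$ or $N=5$. Here $\lambda+\beta(b+b')\ge\beta\delta$, so $W\ge2\alpha+\beta\delta-3-\beta-6\nu=0$.

\case2 $N=3$. Using first $w\ge u/2$ and then $u\le\min(b,b')$, we get
\[
W=(5-\beta)w+(3+\beta)(b+b')-8u-\frac{1+3\beta}2\ge\frac{1+3\beta}2\bigl(\min(b,b')-1\bigr)\ge0.
\]

\case3 $N=4$. From $b+b'\ge d+v$ we get $W\ge(5-\beta)\bigl(a+a'-v-\frac12\bigr)$. This is nonnegative by Lemma~\ref{lm:run}(b).

\case4 $N=6$. Here $b\ge2$ and $\lambda\ge\max\bigl(\frac12,d+1-b'\bigr)\ge\frac\alpha2+\beta(d+1-b')$. Therefore $W\ge\lambda+\beta b'-1-\beta-\nu\ge2\nu+\beta$.

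\case5 $N\ge7$. Always $h(a,b)>-1$, and $h(a,b)>-\frac12$ if $b\ge2$. If $b=1$, then $x_2\ge\delta-1$. So $x_3$ is sparse, $x_4\ge2$, and $\lambda\ge-3g_3\ge3$, which suffices. Hence we may assume $b,b'\ge2$ and $\lambda<1$.

Now every sparse term of $S$ has $g_i=0$. By Lemma~\ref{lm:run}, every run is a single even term, apart from at most one run of two terms between two $1$'s. Two consecutive runs cannot both be single even terms, as their sum would be $\delta$. So $N=8$, and the runs have $1,2,1$ terms. Then $b=x_4$ and $b'=x_5$, and both are at least $d+\frac12\ge4$ by Lemma~\ref{lm:run}(c). At both ends $h\ge\frac{5\beta-1}2>0$.

\smallskip
By Lemma~\ref{lm:dual}, Theorem~\ref{th:seq} holds for odd $\delta$.

\section{A Potential for Even Degrees}\label{sec:pot}

Let $\delta\ge8$ be even, and now set $\alpha=4-\tau$. In this section $p,p'\in\{1,2\}$. We begin with the following values.
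\[
\begin{array}{c|ccccc}
k&1&2&d-1&d&k>d\\ \hline
h(1,k)&1-\tau&\tau-2&3\nu+7-3\tau&3\nu+4-\tau&3\nu+\tau+1+k-d\\
h(2,k)&5-3\tau&2-\tau&3\nu+3-\tau&3\nu+\tau&3\nu+\tau+2+k-d\\ \hline
h(k,1)&1-\tau&5-3\tau&4\nu+3\tau-7&4\nu+\tau-3&4\nu-\tau\\
h(k,2)&\tau-2&2-\tau&4\nu+\tau-2&4\nu+2-\tau&4\nu-\tau
\end{array}
\]
They agree with \eqref{eq:pot}. We still have to define $h(p,k)$ for $3\le k\le d-2$, which determines $h(k,p)$ by \eqref{eq:pot}, and $h(a,b)$ for $a,b\ge3$.

\subsection{Degrees up to 14}
For $a,b\ge3$ set $h(a,b)=b-\tau$. The next table gives $h(p,k)$ for all $k\le d$. The entries of its last four columns are to be divided by $m$.
{\small
\[
\begin{array}{c|c|c|c|l|l}
\delta&m&\tau&\nu&h(1,1),\ldots,h(1,d)&h(2,1),\ldots,h(2,d)\\ \hline
8&1&2&0&-1,0,1,2&-1,0,1,2\\
10&43&104&1&-61,18,5,-8,71&-97,-18,5,28,107\\
12&45&128&2&-83,38,-21,-4,-63,58&-159,-38,-21,-4,13,134\\
14&39&112&7&-73,34,-4,-4,-4,-42,65&-141,-34,-4,-4,-4,26,133
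\end{array}
\]
}
By inspection, $2\le\tau<3$, and for all $a$ and all $b\ge3$ we have
\begin{equation}\label{eq:small}
h(a,b)\ge3\nu-2\qquad\text{and}\qquad h(a,b)\ge4\nu+\tau-\max(4,b).
\end{equation}

\subsection{Degrees from 16 on}
Set $\beta=\tau-3=1-\alpha$ and $\sigma=1+3\beta$. If $4\mid\delta$, set $\gamma=\sigma$; here $\beta=\frac{3\delta-36}{7\delta+12}\ge\frac3{31}$. Otherwise set $\gamma=0$; here $\beta=\frac{3\delta-50}{7\delta+54}\ge\frac1{45}$. In both cases $\beta<\frac37$, and
\begin{equation}\label{eq:rel}
3\nu=\beta d+\sigma-\gamma,\qquad\alpha d=4\nu+2\tau+\sigma-\gamma.
\end{equation}
For $\delta=16,18,20$ we have $\nu=\frac8{31},\frac{19}{45},\frac{10}{19}$. For larger $\delta$, the identity $7\nu=d-2\tau$ gives $\nu>\frac12$.

For $3\le k\le d-2$, set $h(p,k)=\beta k-\gamma$ if $p+k$ is even, and $h(p,k)=\beta k$ if $p+k$ is odd. For $a,b\ge3$, set
\[
h(a,b)=\alpha a+\beta b-\tau+J(b)-J(a),\qquad
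J(x)=\begin{cases}0&\text{if }x<d,\\4\sigma-2\gamma&\text{if }d\le x<\delta-2,\\4\sigma-2\gamma+3&\text{if }x\ge\delta-2.\end{cases}
\]

By \eqref{eq:rel}, $h(1,d-1)=\beta d-1-\gamma$, while all other values $h(p,k)$ with $k\ge d-1$ are at least $\beta k$. Thus
\begin{equation}\label{eq:rows}
h(p,k)\ge\beta k-\alpha(2-p)-\gamma\qquad(k\ge3),
\end{equation}
and $\gamma$ may be omitted here when $p+k$ is odd.

Write $A(a)=\alpha a-\tau-J(a)$, so that $h(a,b)=A(a)+\beta b+J(b)$ for $a,b\ge3$. From \eqref{eq:rel}, $\alpha(d-2)>3$ and $4\nu+\gamma\ge\sigma$, we obtain
\begin{equation}\label{eq:A}
A(3)=-4\beta,\qquad A(a)\ge\alpha-4\beta\quad(a\ge4),\qquad A(a)\ge4\nu-8\beta+\gamma\quad(a\ge d).
\end{equation}

\subsection{Properties of the potential}
Call a pair $(a,b)$ \emph{narrow} if $b\le2$, and \emph{wide} if $b\ge d$. A pair with $3\le b<d$ is \emph{exceptional} if $4\mid\delta$, $a=1$ and $b$ is odd. Otherwise it is \emph{ordinary}. Let $C=3\nu+5-2\tau$.

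\begin{lemma}\label{lm:prop}
For every even $\delta\ge8$, the potential has the following properties.
\begin{enumerate}[label={\upshape(P\arabic*)}]
\item\label{P:lip} $h(p,k)+h(p,d+1-k)=C$ for $k\le d$, and $-3\le h(p,k+1)-h(p,k)\le5$ for all $k$.
\item\label{P:first} $h(a,k)-4a\le h(p,k)-4p$ for all $a\ge p$ and all $k$.
\item\label{P:narrow} $h(a,1)\ge-\tau-2$ and $h(a,2)\ge-\tau$ for all $a$. Moreover, $h(4,2)\ge-3$.
\item\label{P:wide} $h(a,b)\ge3\nu+\alpha$ if $b\ge d$, and $h(a,b)+d-b\ge\nu-1$ if $b<d$.
\item\label{P:rows} $h(1,k)+d-k\ge3\nu-\tau$ for $k<d$, and $h(2,k)+d-k\ge3\nu+2-\tau$ for $k\le d-2$.
\item\label{P:pair} $h(p,k)+h(p',k')\ge3\nu+p+p'-5$ if $k>p'$, $k'>p$ and $k+k'=d+p+p'-1$.
\item\label{P:big} If $a,b\ge3$ and $(a,b)\ne(3,3)$, then $h(a,b)\ge0$. If $a,b\ge4$, then $h(a,b)\ge\alpha$.
\item\label{P:ord} An exceptional pair has $h\ge-\frac{23}{15}$. An ordinary pair $(a,b)$ has $h\ge-\alpha$. It has $h\ge-\frac7{15}$ if $b$ is odd, and $h\ge-1$ unless $(\delta,a,b)=(14,1,6)$.
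\end{enumerate}
\end{lemma}

\begin{proof}
\ref{P:lip} For $\delta\le14$, inspect the tables. For $\delta\ge16$, the identity follows from the first table and from $C=\beta(d+1)-\gamma$. The differences that occur are $2\tau-3$, $2\beta-1-\gamma$, $1+4\beta$, $\beta\pm\gamma$, $2\tau-2$, $3$ and $1$.

\ref{P:first} The definitions give $h(2,k)-h(1,k)\le4$. By \eqref{eq:pot}, it remains to show that $h(k,a)\ge h(k,2)-3(a-2)$ for $a\ge3$. For $k\le2$ this follows from \ref{P:lip}, so let $k\ge3$. If $\delta\le14$, then $h(k,a)>0$ and $h(k,2)<2$. Let $\delta\ge16$. For $k<d$, compare $h(k,a)\ge\alpha k+3\beta-\tau$ with the bound $h(k,2)\le\alpha k+2-2\tau+\gamma$, which comes from \eqref{eq:rows}. For $k\ge d$, compare $h(k,a)\ge4\nu-5\beta$ with $h(k,2)\le4\nu+2-\tau$.

\ref{P:narrow} For $a\le2$ and $a\ge d-1$, use the first table. Let $3\le a\le d-2$. If $\delta\le14$, then $h(p,a)\le1$, so $h(a,p)\ge a+p-2\tau-1$. If $\delta\ge16$, then $h(a,p)\ge\alpha a+p-2\tau$. Both bounds suffice.

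\ref{P:wide} Let $b\ge d$. For $a\le2$, use the first table. For $a\ge3$, we have $h(a,b)\ge d-\tau=7\nu+\tau$ if $\delta\le14$, and $h(a,b)\ge\beta(d-4)+4\sigma-2\gamma\ge3\nu+2$ if $\delta\ge16$.

For $b\le2$, \ref{P:narrow} gives $h(a,b)+d-b\ge7\nu+\tau-3$. Let $3\le b<d$. If $\delta\le14$, use \eqref{eq:small}. If $\delta\ge16$, then \eqref{eq:rel}--\eqref{eq:A} show that $h(a,b)+d-b$ is at least $3\nu-\sigma$ for $a\le2$, and at least $3\nu-8\beta+\gamma$ for $a\ge3$. Both numbers are at least $\nu-1$, because $3\nu\ge8\beta$ and $3\nu+\gamma\ge11\beta+1$.

\ref{P:rows} For $k\le2$, the left sides are at least $7\nu+4-\tau$. For $k\ge3$ and $\delta\le14$, use \eqref{eq:small}. For $k\ge3$ and $\delta\ge16$, \eqref{eq:rows} gives the lower bounds $3\nu-\sigma$ and $3\nu-\sigma+2\alpha$, respectively, and these suffice.

\ref{P:pair} Assume $p\le p'$. If $p'=1$, the sum is $C\ge3\nu-3$. If $p'=k'=2$, then $(p,k)=(1,d)$ and the sum is $3\nu+6-2\tau\ge3\nu-2$. Otherwise $k,k'\ge3$. For $\delta=8,10,12,14$, the least sums are $2,-\frac3{43},-\frac{84}{45},-\frac{46}{39}$ when $p=1$, and $3,\frac{56}{43},\frac9{45},-\frac8{39}$ when $p=2$. These satisfy the claim. For $\delta\ge16$, either $\gamma=0$ or one of $p+k$, $p'+k'$ is odd. By \eqref{eq:rows}, the sum is at least
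\[ \beta(d+p+p'-1)-\alpha(4-p-p')-\gamma=3\nu+p+p'-5. \]

\ref{P:big}, \ref{P:ord} For $\delta\le14$, inspect the table. For $\delta\ge16$, \eqref{eq:A} gives \ref{P:big}. The only ordinary pairs at which $h$ can be negative are the following:
\begin{itemize}
\item $(3,3)$, where $h=-\beta$;
\item $(2,b)$ with $b\ge4$ even and $4\mid\delta$, where $h\ge4\beta-\sigma=-\alpha$;
\item $(1,d-1)$ with $d$ odd, where $h=\beta d-1\ge-\alpha$.
\end{itemize}
At an exceptional pair, either $h\ge3\beta-\sigma=-1$, or $b=d-1$ and $h=\beta(d-3)-2\ge-\frac{47}{31}>-\frac{23}{15}$.
\end{proof}

\section{Even Degrees}\label{sec:even}

We show that every segment has $W\ge0$ for the potential of Section~\ref{sec:pot}. All losses are now integers. For $\delta\ge16$, let $\chi(a,b)=h(a,b)-(\alpha a+\beta b-\tau)$. If $b\ge3$, then \eqref{eq:rows} and the definition of $h$ give
\begin{equation}\label{eq:chi}
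\chi(a,b)\ge\sigma-\gamma\ge0\quad(a\le2),\qquad\chi(a,b)=J(b)-J(a)\quad(a\ge3).
\end{equation}

\subsection{Segments with at most four terms}
We keep the notation of Lemma~\ref{lm:short}.

\case1 $N=1$. Here $a=a'$ and $W=3(b+b'-\delta)+h(a,b)+h(a,b')-6\nu$.

Suppose $a\le2$. Then $b+b'\ge\delta+1-a$. By \ref{P:lip}, the expression for $W$ is nondecreasing in $b$ and in $b'$. So we may assume $b+b'=\delta+1-a$ and $b\ge b'$. If $b=d$, then $W=2\alpha$ for $a=1$ and $W=0$ for $a=2$. If $b>d$, then $h(a,b)=3\nu+\tau+1+d-b'$, and \ref{P:rows} gives $W\ge0$.

Suppose $a\ge3$ and $b\ge b'$. Then $b+b'\ge\delta$. If $\delta\le14$, then $h(a,b)+h(a,b')\ge\delta-2\tau-3$, where we use \ref{P:narrow} when $b'\le2$. Hence $W\ge d+\nu-3>0$. If $\delta\ge16$, then \eqref{eq:rel} and \eqref{eq:A} give
\[ W\ge-4\beta+J(b)+\bigl(h(a,b')-\beta b'\bigr)-2\sigma+2\gamma. \]
For $b'\ge3$, this is at least $2\sigma-8\beta>0$. For $b'\le2$, we have $b\ge\delta-2$, and $h(a,b')-\beta b'\ge-5-2\beta$ by \ref{P:narrow}. Then $W\ge2\sigma-2-6\beta=0$.

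\case2 $N=3$. Suppose first that $u\le2$. By \eqref{eq:pot},
\[ W=C+5(w-1)+4(b+b')-8u-h(b,a)-h(b',a'). \]
Let $p=\max(u,1)$, so that $p\le b,b'$. By \ref{P:first}, replacing $b$ and $b'$ with $p$ does not increase this expression. If $w\ge1$, then \ref{P:lip} gives $h(p,a)+h(p,a')\le C+5(w-1)$, so $W\ge8(p-u)\ge0$. If $w\le0$, then $u\le2w\le w$ and $p=1$. Now \ref{P:lip} gives $h(1,a)+h(1,a')\le C+3(1-w)$, so $W\ge8(w-u)\ge0$.

Suppose next that $u\ge3$ and $a\ge a'$. Then $b,b'\ge3$, $w\ge2$ and $a\ge3$. Let $\delta\le14$. We have $b\ge u$ and $\lambda\ge3(b'-u)$, and $\lambda\ge2$ if $u=3$. Hence $\lambda+h(a,b)\ge\max(4,b')-\tau$, and \eqref{eq:small} gives $W\ge0$.

Let $\delta\ge16$. Using \eqref{eq:rel}, then $b,b'\ge u$, and then $u\le2w$, we get
\[ W\ge\sigma w+\sigma-\gamma+\chi(a,b)+\chi(a',b'). \]
By \eqref{eq:chi}, we may assume $a\ge d$. Note that $J(x)\le4\sigma-2\gamma+\sigma(x-d-1)^+$. Furthermore,
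\[
w\ge\begin{cases}2+(a-d-1)^+&\text{if }a'\le2,\\3+(a-d)&\text{if }3\le a'<d,\\8+(a-d)+(a'-d)&\text{if }a'\ge d.\end{cases}
\]
In each case \eqref{eq:chi} gives $W\ge0$.

\case3 $N=4$. Assume $a\ge a'$, and let $\rho=4(a+a')-5v$ be the loss of the run.

Suppose $a\le2$, and let $z=b+b'-(d+a+a'-1)$. Lemmas~\ref{lm:run}(b) and~\ref{lm:short}(c) give $v\le a+a'-1+\min(z,0)$. Therefore $\lambda\ge5-a-a'+\max(3z,-5z)$. We can reach $z=0$ by changing $b$ and $b'$ in $|z|$ unit steps, while keeping $b>a'$ and $b'>a$. So \ref{P:lip} and \ref{P:pair} give
\[ h(a,b)+h(a',b')\ge3\nu+a+a'-5-\max(3z,-5z), \]
and $W\ge0$.

Suppose $a\ge3$ and $b=2$. Then $a'=1$, $h(a,b)\ge-\tau$, and $\rho\ge4a-1-5\lfloor a/2\rfloor\ge5$. If $b'\ge d$, we are done by \ref{P:wide}. If $b'<d$, then $v\le b'+2-d$ gives $\rho\ge6+5(d-b')$. Now \ref{P:rows} gives $W\ge10-2\tau>0$.

Suppose $a,b\ge3$. Then $b'\ge4$. If $\delta\le14$, then $\rho\ge2$ and $h(a,b)>0$, so \eqref{eq:small} suffices. If $\delta\ge16$, then $\chi(a',b')\ge0$ by \eqref{eq:chi}, as $b'>a'$. From $b+b'\ge d+v$ and $v\le a'+\lfloor a/2\rfloor$, we get
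\[ W\ge4a-(5-\beta)\lfloor a/2\rfloor+A(a)-\tau-\sigma. \]
By \eqref{eq:A}, this is at least $3-7\beta>0$, both for $a=3$ and for $a\ge4$.

\subsection{Segments with at least five terms}
Let $N\ge5$. Lemma~\ref{lm:run} has the following consequence.
\begin{itemize}
\item[$(*)$] A run of loss $0$ is a single even term with $t_i=0$. A run of loss $1$ lies between two $2$'s and has two terms, each at least $d$, with sum $3d-3$.
\end{itemize}

Narrow and exceptional ends force some loss. Define
\[
L(a,b)=\begin{cases}8&\text{if }b=1,\\4&\text{if }b=2\text{ and }a\ge3,\\2&\text{if }b=2\text{ and }a\le2,\text{ or if $(a,b)$ is exceptional.}\end{cases}
\]
By \ref{P:narrow} and the first table,
\begin{equation}\label{eq:L}
h(a,2)+L(a,2)\ge\alpha\qquad\text{and}\qquad h(a,1)+L(a,1)\ge\alpha+2.
\end{equation}

\begin{lemma}\label{lm:ends}
If the end $(a,b)$ is narrow or exceptional, then $\lambda\ge L(a,b)$. If $N\ge7$, and the ends are both narrow or both exceptional, then $\lambda\ge L(a,b)+L(a',b')$.
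\end{lemma}

\begin{proof}
Let $b\le2$, and recall that $x_2\ge\delta-b$. If $x_3$ is dense, then $b=2$ and $x_4=1$. The first run has two terms, and its loss is
\begin{equation}\label{eq:one}
\rho\ge4a-1-5\lfloor a/2\rfloor\ge L(a,2).
\end{equation}
If $x_3$ is sparse, then $x_4$ is dense, so $x_4\ge3$ and $-g_3\ge3-b$. If the last inequality is strict, then $-3g_3\ge L(a,b)$. Otherwise $x_2=\delta-b$ and $x_4=3$. For $b=1$, we have $-3g_3=6$, and the first run has loss at least $2$ by $(*)$. For $b=2$, we have $-3g_3=3$, and half the loss of the second run is at least $1$ by $(*)$.

We have used only the first run, which has at most two terms, and, when $x_3$ is sparse, the term $x_3$ and half of the second run. So for $N\ge7$ the amounts found at two narrow ends can be added.

Let $(a,b)$ be exceptional. Either $-3g_1\ge3$, or $x_2=\delta-b$ is odd and the first run has loss at least $2$ by $(*)$. The amounts at two exceptional ends can be added unless $S$ has only one run. In that case $\lambda\ge3$ by Lemma~\ref{lm:run}(d), as $N\ge7$. Since $d$ is even, \eqref{eq:loss} gives
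\begin{equation}\label{eq:parity}
\lambda\equiv b+b'\pmod2,
\end{equation}
and therefore $\lambda\ge4$.
\end{proof}

\case4 One end, say $(a',b')$, is wide. By \ref{P:wide}, \ref{P:ord}, \eqref{eq:L} and Lemma~\ref{lm:ends}, we have $\lambda+h(a,b)\ge-\alpha$ for every type of end $(a,b)$. So \ref{P:wide} gives $W\ge(N-4)\nu\ge0$.

\smallskip
In the remaining cases $b,b'<d$.

\case5 $N=5$ or $N=6$. If $N=5$, then $\lambda\ge3(d-b)+3(d-b')$, and \ref{P:wide} gives $W\ge0$.

Let $N=6$, with the orientation and notation of Lemma~\ref{lm:short}(e). By \ref{P:wide}, it is enough to show that $\lambda+h(a,b)\ge d+1-b'$. This follows from that lemma once we know that
\[
\rho+h(a,b)\ge0\quad(a\le2),\qquad\rho+h(a,b)\ge\tfrac a2\quad(a\ge3).
\]
Recall that $b\ge2$. If $b=2$, then \eqref{eq:one} applies, and \eqref{eq:L} settles $a\le2$. For $a\ge3$, \eqref{eq:one} gives $\rho-\frac a2\ge4$, except that $\rho-\frac a2\ge3$ for $a=4$. So \ref{P:narrow} suffices. If $b\ge3$, use \ref{P:big} and \ref{P:ord} together with $\rho\ge\lceil a/2\rceil$; for $a=1$ we have $\rho\ge2$ by $(*)$.

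\case6 $N\ge7$, and some end is not ordinary. We show that $\lambda+h(a,b)+h(a',b')\ge0$, using Lemma~\ref{lm:ends} and \ref{P:ord}.

If one end is narrow and the other is narrow or ordinary, this follows from \eqref{eq:L}. Otherwise we may assume that $(a',b')$ is exceptional, so that \eqref{eq:parity} holds. We need $\lambda+h(a,b)\ge\frac{23}{15}$.
\begin{itemize}
\item Let $(a,b)$ be narrow. If $b=2$, then $\lambda$ is odd, so $\lambda\ge L(a,b)+1$. For both values of $b$, \eqref{eq:L} gives $\lambda+h(a,b)\ge\alpha+1>\frac{11}7>\frac{23}{15}$.
\item If $(a,b)$ is exceptional, then $\lambda\ge4$ and $h(a,b)\ge-\frac{23}{15}$.
\item If $(a,b)$ is ordinary and $b$ is odd, then $\lambda\ge2$ and $h(a,b)\ge-\frac7{15}$.
\item If $(a,b)$ is ordinary and $b$ is even, then $\lambda\ge3$ by \eqref{eq:parity}, and $h(a,b)\ge-1$.
\end{itemize}

\case7 $N\ge7$, both ends are ordinary, and $\lambda\ge2$. By \ref{P:ord} we may assume that $\delta=14$ and that one end is $(1,6)$, where $h=-\frac{42}{39}$. Every other ordinary pair has $h\ge-\frac4{39}$, so we may assume that both ends are $(1,6)$. Then $39W=39\lambda-84+7(N-7)$, which is negative only for $\lambda=2$ and $N=7$. But for $N=7$, \eqref{eq:loss} gives $\lambda\equiv4\pmod8$.

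\case8 $N\ge7$, both ends are ordinary, and $\lambda\le1$. All sparse terms of $S$ have $g_i=0$, and $(*)$ describes the runs. We can therefore compute the terms from the left:
\begin{equation}\label{eq:orbit}
\begin{aligned}
x_{4j+1}&=a+j(d-b),&\qquad x_{4j+2}&=\delta-b,\\
x_{4j+3}&=d+\tfrac b2-a-j(d-b),&x_{4j+4}&=b.
\end{aligned}
\end{equation}
If $\lambda=0$, these formulae hold up to $x_{N+1}$. If $\lambda=1$, they hold up to the first term of the run with two terms.

\smallskip\noindent\underline{Subcase 8.1.} $\lambda=1$. The first term of the run with two terms is at least $d$, so it is $x_{4j+2}=\delta-b$ for some $j$, and $a+j(d-b)=2$. Thus either $j=0$ and $a=2$, or $j=1$ and $(a,b)=(1,d-1)$. The same holds from the right.

As $N\ge7$, we may assume $j=1$. Then $N\ge8$, and $d$ is odd because $x_2=d+1$ is even. From $(\delta-b)+(\delta-b')=3d-3$ we get $b'=4$. So $a'=2$, except that $a'=1$ is possible for $\delta=10$. We obtain
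\[ W\ge1+\nu+h(1,d-1)+h(a',4). \]
The right side is positive for $\delta=10$ and zero for $\delta=14$. It is positive for $\delta\ge18$, where $h(2,4)>0$.

\smallskip\noindent\underline{Subcase 8.2.} $\lambda=0$. Since $x_{N+1}=b'<d$, \eqref{eq:orbit} shows that $N=4j+3$ with $j\ge1$, and $b'=b$. As $x_2$ is even, $b$ is even and $b\ge4$. Moreover,
\[
a+a'=\tfrac{3b}2-(j-1)(d-b),\qquad W=h(a,b)+h(a',b)+4(j-1)\nu.
\]
Let $a\le a'$. If $a\ge3$ or $a'\ge4$, we are done by \ref{P:big} and \ref{P:ord}. Otherwise $a+a'\le5$, which forces $j\ge2$. If $a'=3$, then $h(a',b)\ge\alpha$ for $\delta\le14$, while $h(a',b)\ge0$ and $4\nu>1$ for $\delta\ge16$. Again \ref{P:ord} suffices. We are left with $a,a'\le2$ and $j\ge2$. Note that $\delta\ge10$, since $4\le b<d$.
\begin{itemize}
\item If $\delta\ge20$, then $4\nu>2$, and $h\ge-1$ at both ends.
\item If $\delta=18$, then $4\nu=\frac{76}{45}$, and $h\ge-\frac45$ at both ends.
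\item If $\delta=16$, then $8\nu>2$, so we may assume $j=2$. Then $a+a'=\frac{5b}2-8$, which forces $b=4$ and $a=a'=1$. Here $h(1,4)>0$.
\item If $\delta=14$ and $b=4$, then $39W\ge-8+28$. If $\delta=14$ and $b=6$, then $j\ge6$ and $39W\ge-84+140$.
\item If $\delta=12$, then $b=4$ and $45W\ge-8+8$.
\item If $\delta=10$, then $b=4$. For $a'=2$ we have $h(a,4)+h(2,4)>0$. For $a=a'=1$ we have $j=5$ and $43W=-16+16$.
\end{itemize}

Thus every segment has nonnegative value. By Lemma~\ref{lm:dual}, Theorem~\ref{th:seq} holds for even $\delta$ as well, and the proof of Theorem~\ref{th:main} is complete. \hfill$\qed$

\end{document}
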